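\documentclass[11pt,twoside]{elsarticle}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newproof{proof}{Proof}

\begin{document}
\title{A short proof that the sum of a narrow and a compact narrow operator is narrow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
V.~Mykhaylyuk proved that the sum of a narrow operator and a compact narrow operator from a K\"{o}the $F$-space to a locally convex $F$-space is narrow. We give a short proof in which all the work is done for a single real functional, and whose only outside ingredient is the Hahn--Banach theorem. A separate argument, based on the Lov\'{a}sz--Kneser theorem, shows that local convexity can be omitted. This answers a question of Mykhaylyuk.
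\end{abstract}

\maketitle

\section{Introduction}

Narrow operators go back to A.~Plichko and M.~Popov \cite{PP}, and their theory is presented in the monograph \cite{PR}. Unlike compactness, narrowness is not preserved by addition. Every K\"{o}the Banach space on $[0,1]$ is the domain of two narrow operators, with values in a suitable Banach space, whose sum is not narrow \cite{MP}. Positive results therefore need extra assumptions, such as regularity of the summands and order continuity of the spaces \cite{MMP}.

Another natural assumption is that one summand is compact. This suffices on symmetric Banach spaces with an absolutely continuous norm \cite{PP}. On $L_\infty$, however, even a continuous functional may fail to be narrow \cite{MMP}, and M.~Popov and B.~Randrianantoanina raised the following question.

\begin{problem}\label{prob:1} (\cite[Problems 5.6 and 11.63]{PR})
Let $T_1$ and $T_2$ be narrow operators on $L_\infty$, with $T_2$ compact. Must $T_1+T_2$ be narrow? Is this true at least for functionals?
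\end{problem}

V.~Mykhaylyuk \cite[Theorem 5.3]{M} answered it affirmatively for every K\"{o}the $F$-space as the domain and every locally convex $F$-space as the range. He needed only that $T_2$ is narrow and maps the set of signs to a relatively compact set. Related theorems for vector lattices and lattice-normed spaces were later obtained in \cite{H,AP,A,FGKP}. They concern Banach range spaces and impose an order or lateral continuity condition on the compact summand. One case without local convexity was singled out in \cite{M} as open.

\begin{problem}\label{prob:2} (\cite[Problem 6.3]{M})
Does Problem \ref{prob:1} have a positive answer for operators with values in $L_p$, where $0<p<1$?
\end{problem}

The main purpose of this paper is to give a simpler proof of Mykhaylyuk's theorem, stated below as Theorem \ref{th:main}. The proof in \cite{M} rests on a partition theorem for vector-valued operators, a lemma on rounding coefficients in finite-dimensional normed spaces, and a separation argument. We observe that narrow functionals can be handled one at a time: if $T$ is a narrow operator and $f$ is a narrow real functional, then the pair $(T,f)$ is again a narrow operator, so the step can be repeated. Partitions are then needed only for one real functional, where the compactness argument of \cite{M} is replaced by a one-line count. The rounding lemma is not needed at all, since real numbers can be balanced greedily.

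We keep two ideas from \cite{M}: splitting a set on which the operator is large by means of narrowness, and testing a compact set with finitely many functionals. The device of treating a pair of operators as one operator into a direct sum appears, for another notion of narrowness, in \cite{KSW}.

The proof occupies Sections \ref{sec:3}--\ref{sec:5} and uses no earlier result on narrow operators. Section \ref{sec:6} is a supplement on which that proof does not depend. There we extend the theorem to all $F$-spaces and thereby solve Problem \ref{prob:2}.

\section{Preliminaries}

An \textit{$F$-space} is a complete metric linear space whose metric is translation invariant. We write $\|y\|$ for the distance from $y$ to $0$, so that $\|y+z\|\leq\|y\|+\|z\|$ and $\|-y\|=\|y\|$. The space of continuous linear operators from $X$ to $Y$ is denoted by $\mathcal L(X,Y)$. We regard complex spaces as real ones, which affects neither the hypotheses nor the conclusions of our theorems.

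Throughout, $(\Omega,\Sigma,\mu)$ is a finite atomless measure space and $\Sigma^+=\{A\in\Sigma:\mu(A)>0\}$. All subsets of $\Omega$ are measurable and are taken modulo null sets. The letter $X$ denotes a \textit{K\"{o}the $F$-space} on $(\Omega,\Sigma,\mu)$. This is an $F$-space of classes of measurable functions which contains $\mathbf 1_\Omega$ and has the following property: if $x$ is measurable, $y\in X$ and $|x|\leq|y|$, then $x\in X$ and $\|x\|\leq\|y\|$.

Let $Z\subseteq X$ be the set of \textit{signs}, that is, of measurable functions with values in $\{-1,0,1\}$. A sign $x$ is a \textit{sign on} $A$ if ${\rm supp}\,x=A$, and it has \textit{mean zero} if $\int x\,d\mu=0$. The set $Z$ is bounded in $X$, because $\sup_{x\in Z}\|tx\|\leq\|t\mathbf 1_\Omega\|\to0$ as $t\to0$. Hence continuous linear functionals are bounded on $Z$, and compact operators map $Z$ to relatively compact sets.

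An operator $T\in\mathcal L(X,Y)$ is \textit{narrow} if, given $A\in\Sigma^+$ and $\varepsilon>0$, some mean zero sign $x$ on $A$ satisfies $\|Tx\|<\varepsilon$. If $T$ is narrow and $g\in\mathcal L(Y,\mathbb R)$, then $g\circ T$ is narrow, by the continuity of $g$ at $0$.

\section{A property of narrow functionals}\label{sec:3}

The following statement is the scalar case of \cite[Proposition 3.1]{M}. In the language of finitely additive measures it is close to the classical decomposition of Sobczyk and Hammer \cite{SH}. We prove it directly.

\begin{prop}\label{pr:partition}
Let $f\in\mathcal L(X,\mathbb R)$ be narrow, $A\in\Sigma^+$ and $\varepsilon>0$. Then $A$ has a partition into sets $A_1,\dots,A_n\in\Sigma^+$ such that $|f(x)|\leq\varepsilon$ for every sign $x$ whose support lies in one of the $A_k$.
\end{prop}

\begin{proof}
Call a set $C$ \textit{large} if $|f(\mathbf 1_C)|>\varepsilon/4$. If $C_1,\dots,C_n$ are disjoint large sets, then a suitable sign $z=\sum_k\pm\mathbf 1_{C_k}$ has $f(z)>n\varepsilon/4$. Since $f$ is bounded on $Z$, the number of disjoint large sets is bounded.

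Take as many disjoint large subsets $C_1,\dots,C_n$ of $A$ as possible, and enlarge them to a partition $A_1,\dots,A_n$ of $A$. (If $A$ has no large subset, take the trivial partition.) By maximality, no $A_k$ contains two disjoint large sets.

Suppose that a sign $x$ with support in $A_k$ has $|f(x)|>\varepsilon$. Then one of the sets $\{x=1\}$ and $\{x=-1\}$, call it $C$, satisfies $|f(\mathbf 1_C)|>\varepsilon/2$. By narrowness there is a sign $h$ on $C$ with $|f(h)|<|f(\mathbf 1_C)|-\varepsilon/2$. For the sets $C_\pm=\{h=\pm1\}$ we have $2\cdot\mathbf 1_{C_\pm}=\mathbf 1_C\pm h$, so
\begin{equation}\label{eq:split}
2|f(\mathbf 1_{C_\pm})|\geq|f(\mathbf 1_C)|-|f(h)|>\varepsilon/2 .
\end{equation}
Thus $C_+$ and $C_-$ are disjoint large subsets of $A_k$, a contradiction.
$\Box$\end{proof}

\section{A narrow operator and finitely many narrow functionals}\label{sec:4}

If $Y$ is an $F$-space, then so is $Y\times\mathbb R$ with $\|(y,t)\|=\|y\|+|t|$.

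\begin{prop}\label{pr:pair}
Let $Y$ be an $F$-space, and let $T\in\mathcal L(X,Y)$ and $f\in\mathcal L(X,\mathbb R)$ be narrow. Then the operator $(T,f):X\to Y\times\mathbb R$, $x\mapsto(Tx,f(x))$, is narrow.
\end{prop}

\begin{proof}
Fix $A\in\Sigma^+$ and $\varepsilon>0$, and take the partition $A_1,\dots,A_n$ of Proposition \ref{pr:partition} for $\varepsilon/2$. On each $A_k$ choose a mean zero sign $x_k$ with $\|Tx_k\|<\varepsilon/(2n)$. Automatically, $|f(x_k)|\leq\varepsilon/2$.

Put $s_0=0$ and $s_k=s_{k-1}+\theta_kx_k$, where $\theta_k=\pm1$ is chosen so that $\theta_kf(x_k)f(s_{k-1})\leq0$. Then $|f(s_k)|\leq\max\{|f(s_{k-1})|,|f(x_k)|\}$, and so $|f(s_n)|\leq\varepsilon/2$. Moreover, $s_n$ is a mean zero sign on $A$, and $\|Ts_n\|\leq\sum_k\|Tx_k\|<\varepsilon/2$.
$\Box$\end{proof}

Applying Proposition \ref{pr:pair} to $T$ and $f_1$, then to $(T,f_1)$ and $f_2$, and so on, we obtain the following.

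\begin{cor}\label{cor:finite}
Let $Y$ be an $F$-space, and let $T\in\mathcal L(X,Y)$ and $f_1,\dots,f_m\in\mathcal L(X,\mathbb R)$ be narrow. For every $A\in\Sigma^+$ and $\delta>0$ there is a mean zero sign $x$ on $A$ with $\|Tx\|+\sum_{j=1}^m|f_j(x)|<\delta$.
\end{cor}

\section{The sum of a narrow and a compact narrow operator}\label{sec:5}

\begin{theorem}\label{th:main} {\rm(Mykhaylyuk \cite[Theorem 5.3]{M})}
Let $X$ be a K\"{o}the $F$-space and $Y$ a locally convex $F$-space. If $T_1,T_2\in\mathcal L(X,Y)$ are narrow and $T_2(Z)$ is relatively compact, in particular if $T_2$ is compact, then $T_1+T_2$ is narrow.
\end{theorem}

\begin{proof}
Fix $A\in\Sigma^+$ and $\varepsilon>0$. The set
$$
L=\{y\in\overline{T_2(Z)}:\|y\|\geq\varepsilon/2\}
$$
is compact and does not contain $0$. By the Hahn--Banach theorem, the open half-spaces $\{g>1\}$, $g\in\mathcal L(Y,\mathbb R)$, cover $Y\setminus\{0\}$. So finitely many of them, say $\{g_j>1\}$ for $1\leq j\leq m$, cover $L$.

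The functionals $g_j\circ T_2$ are narrow. Corollary \ref{cor:finite} gives a mean zero sign $x$ on $A$ with $\|T_1x\|<\varepsilon/2$ and $|g_j(T_2x)|<1$ for all $j$. Then $T_2x\notin L$, which means that $\|T_2x\|<\varepsilon/2$. Hence $\|(T_1+T_2)x\|<\varepsilon$.
$\Box$\end{proof}

This proof uses only that the continuous functionals separate the points of $Y$. It therefore applies also to $Y=\ell_p$ with $0<p<1$.

\section{The case without local convexity}\label{sec:6}

For $0<p<1$ the space $L_p$ has no nonzero continuous functionals, so Problem \ref{prob:2} calls for another way of choosing the coefficients $\theta_k$. We use Kneser's conjecture, which L.~Lov\'{a}sz deduced from the Borsuk--Ulam theorem. The use of the latter to halve measures is classical; see, for example, \cite{HR}.

\begin{theorem}\label{th:kneser} {\rm(Lov\'{a}sz \cite{L})}
Let $k,N\geq1$. If the $k$-element subsets of a set with $2k+N-1$ elements are divided into $N$ classes, then some class contains two disjoint sets.
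\end{theorem}

We also need the vector form of Proposition \ref{pr:partition}, which is \cite[Proposition 3.1]{M}. For completeness we include a proof. The counting step says that a vector measure with relatively compact range is uniformly exhaustive, a known fact (cf.\ \cite{KR}).

\begin{prop}\label{pr:vector}
Let $Y$ be an $F$-space, let $T\in\mathcal L(X,Y)$ be narrow with $K=\overline{T(Z)}$ compact, and let $A\in\Sigma^+$ and $\varepsilon>0$. Then $A$ has a partition into sets $A_1,\dots,A_n\in\Sigma^+$ such that $\|Tx\|\leq\varepsilon$ for every sign $x$ whose support lies in one of the $A_k$.
\end{prop}

\begin{proof}
Call $C$ large if $\|T\mathbf 1_C\|>\varepsilon/4$, and put $L=\{y\in K:\|y\|\geq\varepsilon/4\}$. Let $y\in L$. Since $K$ is bounded and $y\neq0$, there is a positive integer $r$ with $ry\notin K$. Let $d>0$ be the distance from $ry$ to $K$. The open ball of radius $d/r$ about $y$ cannot contain $T\mathbf 1_{C_i}$ for $r$ disjoint sets $C_1,\dots,C_r$, because their union $C$ would satisfy $\|T\mathbf 1_C-ry\|<d$. Finitely many such balls cover $L$, so the number of disjoint large sets is bounded.

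The last two paragraphs of the proof of Proposition \ref{pr:partition} now apply with $\|T(\cdot)\|$ in place of $|f(\cdot)|$. In particular, \eqref{eq:split} becomes
$$
2\|T\mathbf 1_{C_\pm}\|\geq\|T(\mathbf 1_C\pm h)\|\geq\|T\mathbf 1_C\|-\|Th\|>\varepsilon/2,
$$
which needs only the triangle inequality.
$\Box$\end{proof}

\begin{theorem}\label{th:general}
Let $X$ be a K\"{o}the $F$-space and $Y$ an arbitrary $F$-space. If $T_1,T_2\in\mathcal L(X,Y)$ are narrow and $T_2(Z)$ is relatively compact, then $T_1+T_2$ is narrow.
\end{theorem}

\begin{proof}
Fix $A\in\Sigma^+$ and $\varepsilon>0$, and cover $T_2(Z)$ by open balls $U_1,\dots,U_N$ of radius $\varepsilon/6$. Take the partition $A_1,\dots,A_n$ of Proposition \ref{pr:vector} for $T_2$ and $\varepsilon/(3N)$. Since $\mu$ is atomless, we may subdivide its members and assume that $n=2k+N-1$ for some $k\geq1$. On each $A_i$ choose a mean zero sign $x_i$ with $\|T_1x_i\|<\varepsilon/(3n)$. Then $\|T_2x_i\|\leq\varepsilon/(3N)$.

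For $I\subseteq\{1,\dots,n\}$ write $x_I=\sum_{i\in I}x_i\in Z$. Assign each $k$-element set $I$ to the first ball that contains $T_2x_I$. By Theorem \ref{th:kneser}, two disjoint $k$-element sets $I$ and $J$ are assigned to the same ball. The set $R$ of the remaining indices has $N-1$ elements, and $x=x_I-x_J+x_R$ is a mean zero sign on $A$. We have $\|T_1x\|<\varepsilon/3$ and
$$
\|T_2x\|\leq\|T_2x_I-T_2x_J\|+\sum_{i\in R}\|T_2x_i\|<\frac{\varepsilon}{3}+(N-1)\frac{\varepsilon}{3N}<\frac{2\varepsilon}{3}.
$$
Hence $\|(T_1+T_2)x\|<\varepsilon$.
$\Box$\end{proof}

Taking $X=L_\infty$ and $Y=L_p$ gives a positive answer to Problem \ref{prob:2}. Theorem \ref{th:general} also contains \cite[Theorem 5.2]{M}, where $Y$ is assumed to have a transfinite basis.

\end{document}
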